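\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cO{\mathscr O}
\def\cS{\mathscr S}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\fM{\mathfrak M}
\def\bA{\mathbf A}
\def\tmu{\tilde\mu}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[The complete low-energy spectrum in a vanishing field]{The complete low-energy spectrum in a magnetic field vanishing on a curve}
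\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical magnetic Laplacian on $\R^2$ when the field vanishes to an arbitrary order $m\geq1$ on an open curve. We reduce its low-energy spectrum, modulo $\cO(h^\infty)$, to that of finitely many one-dimensional effective Hamiltonians. For odd $m$ their symbols contain only even powers of $\hbar=h^{1/(m+2)}$. This extends and sharpens a theorem of Benedetto for $m=1$. When the transverse derivative of the field forms a single well, we then obtain all the eigenvalues from one Bohr--Sommerfeld rule per band, in powers of $\hbar^2$ and uniformly across all critical energies. The main new ingredient is that every eigenvalue of $D_\tau^2+(\tau^{m+1}/(m+1)-\nu)^2$ has exactly one critical point in $\nu$, which is a nondegenerate minimum. For $m=1$ this proves a conjecture of Helffer and L\'eautaud.
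\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and results}

\subsection{About magnetic fields vanishing on a curve}
Let $\bA:\R^2\to\R^2$ be a smooth vector potential whose field $B=\nabla\times\bA$ vanishes exactly on a curve $\Gamma$. We consider, as $h\to0$, the low spectrum of
\[
\cL_h=(-ih\nabla-\bA)^2,
\]
the self-adjoint operator on $L^2(\R^2)$ with core $C_c^\infty(\R^2)$.

Montgomery \cite{Mon} discovered that the first eigenfunctions concentrate on $\Gamma$, at energies of order $h^{4/3}$ when $B$ vanishes linearly. The bottom of the spectrum was then analyzed by Pan and Kwek \cite{PK} and by Helffer and Kordyukov \cite{HK}. Full expansions of eigenvalues of fixed index are due to Dombrowski and Raymond \cite{DR} and to Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR}. Keraval \cite{Ker} counted semiexcited states, and Abou Alfa \cite{AA} computed the tunneling effect on a symmetric closed curve. The papers \cite{HK,BHR,AA} allow a higher order of vanishing, and they concern the bottom of the first band.

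The work closest to ours is that of Benedetto \cite{Ben}. For a field vanishing linearly on an open curve, \cite[Theorem 1.5]{Ben} identifies the spectrum in $(-\infty,Eh^{4/3})$, modulo $\cO(h^\infty)$, with that of a finite family of pseudodifferential operators on the line. The eigenvalues are computed there just above the ground state energy, and in windows assumed to contain no critical value of any effective symbol. The remaining energies depend on a conjecture of Helffer and L\'eautaud \cite{HL} about the model operators.

In this article we prove that conjecture and its analogue for every order of vanishing. We extend the reduction to every order, and we compute the spectrum in the whole window.

\subsection{Confinement close to the zero locus}
Fix an integer $m\geq1$. Let $\gamma:\R\to\R^2$ be a smooth arc-length parametrization of $\Gamma$, with $|\gamma(x)|\to\infty$ as $|x|\to\infty$. We write $\vec n$ for the direct unit normal and $\kappa$ for the curvature, and we set $\Phi(x,t)=\gamma(x)+t\,\vec n(x)$.

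\begin{assumption}\label{as:tube}
There is $d>0$ such that $d|\kappa|\leq\frac12$ and $\Phi$ is a diffeomorphism from $\R\times(-d,d)$ onto an open set $\Omega$.
\end{assumption}

For $x\in\R$ and $|t|<d$, let
\[
\delta(x)=\frac1{m!}\,\partial_t^m(B\circ\Phi)(x,0),\qquad
a(x,t)=\int_0^t(1-s\kappa(x))\,B(\Phi(x,s))\,ds .
\]

\begin{assumption}\label{as:field}
The function $\delta$ is positive and, for some $C>0$:
\begin{enumerate}
\item[(i)] $|B|\geq C^{-1}$ outside $\Omega$, and $|B(\Phi(x,t))|\geq C^{-1}\delta(x)|t|^m$ for $|t|<d$;
\item[(ii)] $|\delta'|\leq C\delta$, and $\big|a(x,t)-\delta(x)\frac{t^{m+1}}{m+1}\big|\leq C\delta(x)|t|^{m+2}$ for $|t|<d$;
\item[(iii)] $\delta_c:=\inf\delta<\delta_\infty:=\liminf_{|x|\to\infty}\delta(x)\leq+\infty$.
\end{enumerate}
\end{assumption}

Both assumptions are in force throughout. By (iii), $\delta_c$ is attained and is positive.

For $m=1$ they follow from Assumptions 2.1--2.5 of \cite{Ben} once $d$ is small. Only the second half of (i) needs a comment: $B\circ\Phi$ is increasing in $t$ in \cite{Ben}, so that $\frac14\delta t^2\leq a\leq\frac32|t|\,|B\circ\Phi|$.

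The natural transverse length is
\[
\hbar=h^{1/(m+2)},
\]
and the natural energy scale is $\hbar^{2m+2}$, which equals $h^{4/3}$ for $m=1$.

\subsection{Montgomery operators}
The transverse model is the family
\[
\fM(\nu)=D_\tau^2+\Big(\frac{\tau^{m+1}}{m+1}-\nu\Big)^2,\qquad\nu\in\R,
\]
acting on $L^2(\R)$. Its eigenvalues $\tmu_1(\nu)<\tmu_2(\nu)<\cdots$ are the \emph{dispersive curves}.

The global minimum of $\tmu_1$ is known to be unique and nondegenerate. This is due to Helffer \cite{Hel} for $m=1$, to Helffer and Persson \cite{HP} for odd $m$, and to Fournais and Persson Sundqvist \cite{FP} for even $m$. For $m=1$, Helffer and L\'eautaud \cite{HL} proved that $\tmu_k$ has a single, nondegenerate critical point when $k=1$ and when $k$ is large enough. They gave a numerically assisted argument for $k=2$, and conjectured the result for all $k$ \cite[Conjecture 1.6]{HL}. Our first theorem covers all cases.

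\begin{theorem}\label{thm:bands}
For every $m\geq1$ and every $k\geq1$, the function $\tmu_k$ has exactly one critical point $\nu_{k,c}$. It is the global minimum, and $\tmu_k''(\nu_{k,c})>0$. One has $\nu_{k,c}>0$ for odd $m$ and $\nu_{k,c}=0$ for even $m$.
\end{theorem}

The proof uses neither asymptotics nor numerics. It rests on the identity \eqref{eq:identity}, which writes $\tmu_k''$ at a critical point as a sum of three nonnegative terms. We set $\tmu_{k,c}=\tmu_k(\nu_{k,c})$.

\subsection{Born--Oppenheimer strategy}
In the coordinates $(x,\tau)=(x,t/\hbar)$, the operator $\hbar^{-2m-2}\cL_h$ becomes an $\hbar$-differential operator in $x$ with operator-valued principal symbol
\[
n_0(x,\xi)=D_\tau^2+\Big(\xi-\delta(x)\frac{\tau^{m+1}}{m+1}\Big)^2 .
\]
Let $\sigma=\delta^{1/(m+2)}$. A dilation in $\tau$ turns $n_0$ into $\sigma^2\fM(\xi/\sigma)$, so the eigenvalues of $n_0$ are
\begin{equation}\label{eq:muk}
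\mu_k(x,\xi)=\sigma(x)^2\,\tmu_k\big(\xi/\sigma(x)\big).
\end{equation}
We introduce
\[
e_k=\min\mu_k=\delta_c^{2/(m+2)}\tmu_{k,c},\qquad
E_0=\delta_\infty^{2/(m+2)}\tmu_{1,c},\qquad
k_E=\#\{k:e_k\leq E\}.
\]
For $E<E_0$, the number $k_E$ is finite and the sets $\{\mu_k\leq E\}$ are compact.

As in \cite{Ben}, which follows \cite{BFKRV}, we diagonalize the full symbol to all orders. This formal step belongs to space-adiabatic theory, see also \cite{PST}. We pass from symbols to spectra in a different way. We build an approximate intertwiner of finite rank and prove one coercivity inequality, in the spirit of the Grushin method. This inequality replaces the Agmon and microlocalization estimates of \cite{Ben}.

\subsection{Main results}
For a self-adjoint operator $P$ bounded from below, $\lambda_1(P)\leq\lambda_2(P)\leq\cdots$ are its min-max values. The $\hbar$-Weyl quantization of $p$ is written $p^w$. Admissible symbols are defined in Appendix \ref{app}.

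\subsubsection{Dimensional reduction}
Let $\mu_{\hbar,k}=\sum_{j\geq0}\hbar^j\mu_{j,k}$ be a formal series with smooth real coefficients and $\mu_{0,k}=\mu_k$, and let $E'<E_0$. A \emph{truncation at level $E'$} is a real admissible symbol $\mathring\mu_{\hbar,k}$ whose expansion equals $\mu_{\hbar,k}$ near $\{\mu_k\leq E'\}$ and whose principal symbol is $>E'$ outside this set. An example is a Borel sum of $\zeta\mu_{\hbar,k}+(1-\zeta)(E'+1)$, where $\zeta\in C_c^\infty(\R^2,[0,1])$ equals $1$ near $\{\mu_k\leq E'\}$.

\begin{theorem}\label{thm:reduction}
There are formal series $\mu_{\hbar,k}=\sum_{j\geq0}\hbar^j\mu_{j,k}$, $k\geq1$, with $\mu_{j,k}\in C^\infty(\R^2,\R)$ and $\mu_{0,k}=\mu_k$, having the following properties.
\begin{enumerate}
\item[(i)] With $\varsigma=(-1)^{m+1}$,
\begin{equation}\label{eq:parity}
\mu_{j,k}(x,\varsigma\xi)=(-1)^j\mu_{j,k}(x,\xi).
\end{equation}
In particular, for odd $m$ all the terms of odd order vanish.
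\item[(ii)] Let $e_1\leq E<E'<E_0$. Choose any truncations at level $E'$ and set
\[
M=\operatorname{diag}\big(\mathring\mu_{\hbar,1}^w,\dots,\mathring\mu_{\hbar,k_{E'}}^w\big)\quad\text{on }L^2(\R,\C^{k_{E'}}).
\]
For small $h$, the spectra of $\hbar^{-2m-2}\cL_h$ and $M$ are discrete in $(-\infty,E]$, and
\[
\hbar^{-2m-2}\lambda_l(\cL_h)=\lambda_l(M)+\cO(h^\infty),
\]
uniformly over all $l$ for which one of these two eigenvalues is at most $E$.
\item[(iii)] As $h\to0$, $\hbar^{-2m-2}\inf\operatorname{sp}_{\rm ess}(\cL_h)\to E_0$, with the convention $\inf\emptyset=+\infty$.
\end{enumerate}
\end{theorem}

For $m=1$, part (ii) gives the reduction of \cite[Theorem 1.5]{Ben}. Part (i) then shows that the effective Hamiltonians expand in powers of $h^{2/3}$ instead of $h^{1/3}$. In agreement with this, the subprincipal symbol displayed in \cite{Ben} is zero: its first two terms vanish by parity in $\tau$, and the last two vanish for real eigenfunctions. Part (iii) shows that the threshold $E_0$ cannot be raised.

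\subsubsection{Description of the whole spectrum in a well}
Consider the actions
\[
J_k(s)=\frac1{2\pi}\operatorname{Area}\{(x,\xi)\in\R^2:\mu_k(x,\xi)\leq s\}.
\]
Our main result replaces the operator $M$ by a list of numbers. Its hypothesis involves only the magnetic field.

\begin{theorem}\label{thm:main}
Let $e_1\leq E<E_0$. Assume that $0$ is the only critical point of $\delta$ in $\{x:\tmu_{1,c}\,\sigma(x)^2\leq E\}$, and that $\delta''(0)>0$. Then there is $E_1>E$ such that, for $1\leq k\leq k_E$, the action $J_k$ is a smooth diffeomorphism from $[e_k,E_1]$ onto an interval $[0,I_k]$. Moreover there are real functions
\[
F_k(I;\hbar)\sim J_k^{-1}(I)+\sum_{j\geq1}\hbar^{2j}F_{2j,k}(I)\quad\text{in }C^\infty([0,I_k])
\]
with the following property. Let $\Lambda_1\leq\Lambda_2\leq\cdots$ be the numbers
\[
F_k\big(\hbar(n+\tfrac12);\hbar\big),\qquad 1\leq k\leq k_E,\quad n=0,1,2,\dots,\quad\hbar(n+\tfrac12)\leq I_k,
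\]
listed with repetitions and followed by $+\infty$. Then
\[
\lambda_l(\cL_h)=\hbar^{2m+2}\Lambda_l+\cO(h^\infty),
\]
uniformly over all $l$ such that $\lambda_l(\cL_h)\leq E\hbar^{2m+2}$ or $\Lambda_l\leq E$.
\end{theorem}

Already for $m=1$, this goes beyond \cite[Corollaries 1.7 and 1.9]{Ben}. No energy is excluded, nothing is assumed about the dispersive curves, and the odd orders are absent. For the field $B(x,t)=(1+x^2)t^m$, for instance, $E_0=+\infty$ and the theorem applies to every $E\geq e_1$, so arbitrarily many bands take part.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm:main}, the number $N_h(s)$ of eigenvalues of $\cL_h$ in $(-\infty,s\hbar^{2m+2}]$ satisfies, uniformly for $s\leq E$,
\[
\Big|N_h(s)-\hbar^{-1}\sum_{k\leq k_E}J_k(s)\Big|\leq\frac{k_E}2+\cO(\hbar).
\]
Moreover, for each $k\leq k_E$,
\[
F_k\big(\hbar(n+\tfrac12);\hbar\big)=e_k+\omega_k\hbar(n+\tfrac12)+\cO\big(\hbar^2(n+1)^2\big),
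\]
where
\[
\omega_k=\delta_c^{1/(m+2)}\bigg(\frac{2\,\delta''(0)\,\tmu_{k,c}\,\tmu_k''(\nu_{k,c})}{(m+2)\,\delta_c}\bigg)^{1/2}>0 .
\]
\end{corollary}

For $m=k=1$, $\omega_1$ is the geometric mean of the Hessian eigenvalues found in the proof of \cite[Corollary 1.7]{Ben}. The constant in the statement of that corollary differs from it and seems to be misprinted.

\subsection{Organization of the article}
Section \ref{sec:bands} proves Theorem \ref{thm:bands} and can be read on its own. Section \ref{sec:conf} compares the magnetic quadratic form with models whose coefficients are frozen along $\Gamma$. Theorem \ref{thm:reduction} is proved in Section \ref{sec:red}. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:eff}. Appendix \ref{app} states the standard semiclassical results that we use.

\section{Critical points of the dispersive curves}\label{sec:bands}

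In this section $W(\tau)=\frac{\tau^{m+1}}{m+1}-\nu$, so that $W'(\tau)=\tau^m$.

\subsection{Standard properties}\label{sec:standard}
The operators $\fM(\nu)$ form an analytic family with compact resolvent, and their eigenvalues are simple and positive. Weighted energy estimates give
\[
\|\langle\tau\rangle^Nf\|+\|\langle\tau\rangle^Nf'\|\leq C_N\big(\|\langle\tau\rangle^N(\fM(\nu)-z)f\|+\|f\|\big),
\]
locally uniformly in $(\nu,z)$, and the equation controls the higher derivatives of $f$. The resolvent therefore acts on the Schwartz space $\cS(\R)$. By the resolvent identity it does so smoothly in $(\nu,z)$. By Cauchy's formula, the same holds for the eigenprojectors and the reduced resolvents. In particular, real normalized eigenfunctions can be chosen in $C^\infty(\R_\nu,\cS(\R))$.

We also recall why
\begin{equation}\label{eq:proper}
\tmu_1(\nu)\to+\infty\quad\text{as }|\nu|\to\infty .
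\end{equation}
Let $r\geq1$. If $f$ is supported in one of the half-lines $\{\pm\tau\geq r\}$, then
$\|f'\|^2+\|Wf\|^2\geq|\int W'|f|^2|\geq r^m\|f\|^2$. On $[-2r,2r]$ we have $W^2\geq r^m$ for large $|\nu|$. The IMS formula gives $\tmu_1(\nu)\geq r^m-Cr^{-2}$ for such $\nu$, which proves \eqref{eq:proper}.

It follows that each $\tmu_k$ attains a positive minimum. These minima tend to infinity with $k$, because the compact sets $\{\tmu_k\leq C\}$ decrease and have empty intersection.

\subsection{An identity for the second derivative}
Fix $k$. Let $u$ be the real normalized eigenfunction, $\mu=\tmu_k(\nu)$ and $v=\partial_\nu u$. The Feynman--Hellmann formula and its derivative read
\begin{equation}\label{eq:FH}
\tmu_k'(\nu)=-2\int_\R Wu^2,\qquad\tmu_k''(\nu)=2-4\int_\R Wuv .
\end{equation}
From now on $\nu$ is a critical point of $\tmu_k$. Then
\begin{equation}\label{eq:odes}
\int_\R Wu^2=0,\qquad u''=(W^2-\mu)u,\qquad v''=(W^2-\mu)v-2Wu .
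\end{equation}
If $m$ is odd, the first relation forces $\nu>0$, and $W$ and $u^2$ are even. If $m$ is even, the reflection $\tau\mapsto-\tau$ shows that $\tmu_k$ is even, and we may assume $\nu\geq0$. In both cases we let $\tau_0$ be the zero of $W$ in $[0,\infty)$.

We introduce
\[
G(\tau)=\int_\tau^{\infty}Wu^2,\qquad H=u'^2+(\mu-W^2)u^2 .
\]
Both functions vanish at $\pm\infty$, and \eqref{eq:odes} gives
\begin{equation}\label{eq:GH}
G'=-Wu^2,\qquad H'=-2WW'u^2=2W'G',\qquad uv'-u'v=2G .
\end{equation}
For the last relation, the two sides have the same derivative and vanish at $+\infty$.

\begin{lemma}\label{lem:GH}
We have $G(0)\geq0$. The function $G$ is strictly increasing on $[0,\tau_0]$ and strictly decreasing to $0$ on $[\tau_0,\infty)$. Moreover $H>0$ on $\R$, and $\phi=G/H$ is bounded.
\end{lemma}

\begin{proof}
The monotonicity follows from \eqref{eq:GH}, since the zeros of $u$ are isolated.

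Suppose that $m$ is odd. Then $G$ is odd and $H$ is even. Thus $G(0)=0$ and $G>0$ on $(0,\infty)$. For $\tau\geq0$, an integration by parts gives
\[
H(\tau)=-2\int_\tau^\infty W'G'=2W'(\tau)G(\tau)+2\int_\tau^\infty W''G>0 .
\]

Suppose that $m$ is even. Then $G(0)=-\int_{-\infty}^0Wu^2>0$. By \eqref{eq:GH}, $H$ is strictly increasing on $(-\infty,\tau_0]$ and strictly decreasing on $[\tau_0,\infty)$. As it vanishes at infinity, it is positive.

Finally, near $+\infty$ and near $-\infty$, the functions $W$ and $W'$ have constant signs and $|W'|\geq1$. Integrating \eqref{eq:GH} from infinity gives $H\geq2|G|$ there.
\end{proof}

The point of dividing by $H$, and not by $u^2$, is that $\phi$ stays smooth across the zeros of $u$. This is why the index $k$ plays no role below.

\begin{proposition}\label{prop:identity}
At a critical point $\nu$ of $\tmu_k$,
\begin{equation}\label{eq:identity}
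\tmu_k''(\nu)=2\int_\R(1-2W'\phi)^2u^2+8\int_\R H\phi'^2+8\int_\R WW''\phi^2u^2 .
\end{equation}
\end{proposition}

\begin{proof}
Set
\[
y=1-2W'\phi,\qquad\beta=\frac{u'v'+(\mu-W^2)uv}{H}.
\]
From \eqref{eq:GH} we get
\begin{equation}\label{eq:phi}
H\phi'=G'-\phi H'=-Wyu^2 .
\end{equation}
The last relation in \eqref{eq:GH} gives $H\beta u-2Gu'=Hv$, that is,
\begin{equation}\label{eq:v}
v=\beta u-2\phi u' .
\end{equation}
By \eqref{eq:odes}, $(H\beta)'=-2Wuu'-2WW'uv$. Subtracting $\beta H'$ and using \eqref{eq:v},
\begin{equation}\label{eq:beta}
H\beta'=-2Wuu'-2WW'u\,(v-\beta u)=-Wy\,(u^2)' .
\end{equation}
Let $Z=W\phi(1+y)=2W(\phi-W'\phi^2)$. Since $G\beta'=\phi H\beta'$, Equations \eqref{eq:v} and \eqref{eq:beta} yield
\[
Wuv=-G'\beta-W\phi\,(u^2)'=-(G\beta)'-Z\,(u^2)' .
\]
Next,
\[
Z'=2W'\phi(1-W'\phi)-2WW''\phi^2+2Wy\phi' .
\]
Here $2W'\phi(1-W'\phi)=\frac12(1-y^2)$, and $2Wy\phi'u^2=-2H\phi'^2$ by \eqref{eq:phi}. We obtain the pointwise identity
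\[
Wuv=-(G\beta+Zu^2)'+\tfrac12(1-y^2)u^2-2WW''\phi^2u^2-2H\phi'^2 .
\]
Since $\phi$ is bounded and $u,v\in\cS(\R)$, the functions $G\beta=\phi\,(u'v'+(\mu-W^2)uv)$ and $Zu^2$ vanish at infinity. For the same reason $Wuv$, $y^2u^2$ and $WW''\phi^2u^2$ are integrable. The nonnegative function $H\phi'^2$ is then integrable too. We integrate over $\R$ and insert the result in \eqref{eq:FH}.
\end{proof}

\subsection{Sign of the last term}

\begin{lemma}\label{lem:sign}
We have $\int_\R WW''\phi^2u^2\geq0$.
\end{lemma}

\begin{proof}
If $m$ is odd, the integrand is even. If $m$ is even, it is nonnegative on $(-\infty,0)$, where $W<0$ and $W''<0$. So it suffices to treat the integral over $(0,\infty)$.

Let $G_0=G(\tau_0)$. By Lemma \ref{lem:GH}, $G$ has two continuous inverse branches
\[
\tau_-:[G(0),G_0]\to[0,\tau_0],\qquad\tau_+:(0,G_0]\to[\tau_0,\infty).
\]
The substitution $s=G(\tau)$ gives
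\begin{equation}\label{eq:pairing}
\int_0^\infty WW''\phi^2u^2=\int_0^{G_0}(W''\phi^2)(\tau_+(s))\,ds-\int_{G(0)}^{G_0}(W''\phi^2)(\tau_-(s))\,ds .
\end{equation}
Fix $s\in(G(0),G_0)$ and write $\tau_\pm=\tau_\pm(s)$. Since $G(\tau_-)=G(\tau_+)$, we have $\int_{\tau_-}^{\tau_+}Wu^2=0$. Therefore
\[
H(\tau_-)-H(\tau_+)=2\int_{\tau_-}^{\tau_+}W'Wu^2=2\int_{\tau_-}^{\tau_+}\big(W'-W'(\tau_0)\big)Wu^2\geq0,
\]
because $W$ and $W'-W'(\tau_0)$ both have the sign of $\tau-\tau_0$ on $[0,\infty)$. It follows that
\[
0<\phi(\tau_-)=\frac s{H(\tau_-)}\leq\frac s{H(\tau_+)}=\phi(\tau_+).
\]
Also $0\leq W''(\tau_-)\leq W''(\tau_+)$. Since $G(0)\geq0$, the right-hand side of \eqref{eq:pairing} is nonnegative.
\end{proof}

\begin{remark}
The formula for $H'$ and the subtraction of $W'(\tau_0)$ are used on the whole half-line in \cite[Section 2.3]{HL}, following \cite{PK,HP}, in order to locate critical points. Here they are applied between any two points at which $G$ takes the same value.
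\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
The first integral in \eqref{eq:identity} is positive, since $1-2W'\phi$ equals $1$ at $\tau=0$ and the zeros of $u$ are isolated. By Lemmas \ref{lem:GH} and \ref{lem:sign} the other two are nonnegative. Hence $\tmu_k''>0$ at every critical point.

Two strict local minima would enclose a local maximum, so there is at most one critical point. The global minimum, which exists by \eqref{eq:proper}, is that point. We have seen that it is positive for odd $m$. For even $m$ it is $0$, because $\tmu_k$ is even.
\end{proof}

\section{Confinement estimates}\label{sec:conf}

\subsection{Rescaled tubular coordinates}
Complex conjugation preserves spectra and multiplicities, so we may work with
\[
L=\hbar^{-2m-2}(-ih\nabla+\bA)^2
\]
in place of $\hbar^{-2m-2}\cL_h$. We write $\cQ$ for its quadratic form.

On $\R\times(-d,d)$ we have $\Phi^*\bA=-a\,dx+d\varphi$ for a smooth function $\varphi$. Set
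\[
g(x,\tau)=1-\hbar\tau\kappa(x),\qquad a_\hbar(x,\tau)=\hbar^{-m-1}a(x,\hbar\tau),
\]
and
\[
T\psi(x,\tau)=\hbar^{1/2}g^{1/2}\,\big(e^{i\varphi/h}\psi\circ\Phi\big)(x,\hbar\tau),
\]
extended by zero for $|\tau|\geq d/\hbar$. The map $T$ is a partial isometry of $L^2(\R^2)$, unitary from $L^2(\Omega)$ onto $L^2(\{|\tau|<d/\hbar\})$. For $\psi\in C_c^\infty(\Omega)$ and $f=g^{-1/2}T\psi$,
\begin{equation}\label{eq:form}
\cQ(\psi)=\int\Big(|D_\tau f|^2+g^{-2}|(\hbar D_x-a_\hbar)f|^2\Big)g\,dx\,d\tau,\qquad\|\psi\|^2=\int|f|^2g\,dx\,d\tau .
\end{equation}
Consequently $TL\psi=\check LT\psi$, where
\[
\check L=D_\tau^2+\big(g^{-1/2}(\hbar D_x-a_\hbar)g^{-1/2}\big)^2-\frac{\hbar^2\kappa^2}{4g^2}.
\]
The Weyl symbol of $\check L$ in the variable $x$ is
\begin{equation}\label{eq:symbol}
n_\hbar=D_\tau^2+g^{-2}(\xi-a_\hbar)^2+\frac{\hbar^2}4\big(\partial_x(g^{-1})\big)^2-\frac{\hbar^2\kappa^2}{4g^2}.
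\end{equation}

The field has a constant sign on each component of $\R^2\setminus\Gamma$. The usual commutator inequality for the two magnetic derivatives thus gives
\begin{equation}\label{eq:magnetic}
\cQ(\psi)\geq\hbar^{-m}\int|B|\,|\psi|^2,\qquad\psi\in C_c^\infty(\R^2\setminus\Gamma).
\end{equation}

\subsection{Freezing the coefficients}
For $y\in\R$, let
\[
q_y(f)=\|D_\tau f\|^2+\Big\|\Big(\hbar D_x-\delta(y)\frac{\tau^{m+1}}{m+1}\Big)f\Big\|^2 .
\]
This is the form of the Fourier multiplier $n_0(y,\hbar D_x)$. By \eqref{eq:muk},
\begin{equation}\label{eq:qlower}
q_y(f)\geq\tmu_{1,c}\,\sigma(y)^2\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:freeze}
Let $r\geq1$. There is $C_r$ such that the following holds for small $\hbar$ and all $y\in\R$. If $f\in C_c^\infty(\R^2)$ is supported in $\{|x-y|\leq\hbar^{1/2},\ \sigma(y)|\tau|\leq2r\}$ and $\psi=T^*(g^{1/2}f)$, then
\[
|\cQ(\psi)-q_y(f)|\leq C_r\hbar^{1/2}q_y(f),\qquad\big|\|\psi\|^2-\|f\|^2\big|\leq C_r\hbar\|f\|^2 .
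\]
\end{lemma}

\begin{proof}
Recall that $\inf\sigma>0$. On the support of $f$ we have $|g-1|\leq C_r\hbar$ and, by Assumption \ref{as:field}(ii),
\[
\Big|a_\hbar-\delta(y)\frac{\tau^{m+1}}{m+1}\Big|\leq C\sigma(y)^{m+2}\big(\hbar^{1/2}|\tau|^{m+1}+\hbar|\tau|^{m+2}\big)\leq C_r\hbar^{1/2}\sigma(y).
\]
By \eqref{eq:qlower}, $\sigma(y)\|f\|\leq Cq_y(f)^{1/2}$. The result follows from \eqref{eq:form} and the triangle inequality.
\end{proof}

Choose a real $\rho\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\rho(\cdot-j)^2=1$. Choose also smooth functions $\vartheta_0,\vartheta_1:\R\to[0,1]$ with $\vartheta_0^2+\vartheta_1^2=1$, $\vartheta_0=1$ on $[-1,1]$ and $\supp\vartheta_0\subset[-2,2]$. We set
\[
x_j=j\hbar^{1/2},\qquad\rho_j(x)=\rho(\hbar^{-1/2}x-j),\qquad\sigma_j=\sigma(x_j).
\]

\begin{proposition}\label{prop:loc}
Let $\Lambda>0$ and $\eps\in(0,1)$. For every large enough $r$ there is $\hbar_r>0$ such that, for $\hbar<\hbar_r$ and $\psi\in C_c^\infty(\R^2)$, the functions $f_j=g^{-1/2}\vartheta_0(\sigma_j\tau/r)\rho_jT\psi$ satisfy
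\[
\cQ(\psi)-\Lambda\|\psi\|^2\geq\sum_{j\in\Z}\Big((1-\eps)\,q_{x_j}(f_j)-\Lambda\|f_j\|^2\Big).
\]
\end{proposition}

\begin{proof}
Extend $\vartheta_0(3t/d)$ by $0$ and $\vartheta_1(3t/d)$ by $1$ outside $\Omega$. Put
\[
\psi_\infty=\vartheta_1(3t/d)\psi,\qquad\psi_j^i=\vartheta_i\Big(\frac{\sigma_jt}{r\hbar}\Big)\rho_j(x)\,\vartheta_0(3t/d)\,\psi\quad(i=0,1).
\]
In the IMS formula for $\cQ$, a cutoff $\omega$ produces the error $\hbar^2|\nabla\omega|^2$. Applying the formula to the three partitions in turn, we get
\begin{align*}
\cQ(\psi)-\Lambda\|\psi\|^2\geq{}&\cQ(\psi_\infty)-(\Lambda+C\hbar)\|\psi_\infty\|^2\\
&+\sum_{j,i}\Big(\cQ(\psi_j^i)-(\Lambda+C\hbar+Cr^{-2}\sigma_j^2)\|\psi_j^i\|^2\Big),
\end{align*}
with $C$ independent of $r$. By \eqref{eq:magnetic} and Assumption \ref{as:field}, there is $c>0$ such that
\[
\cQ(\psi_\infty)\geq c\hbar^{-m}\|\psi_\infty\|^2,\qquad\cQ(\psi_j^1)\geq c\,r^m\sigma_j^2\|\psi_j^1\|^2 .
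\]
So the contributions of $\psi_\infty$ and $\psi_j^1$ are nonnegative for large $r$ and small $\hbar$.

For small $\hbar$ we have $\psi_j^0=T^*(g^{1/2}f_j)$. By Lemma \ref{lem:freeze} and \eqref{eq:qlower}, the contribution of $\psi_j^0$ is at least $(1-Cr^{-2}-C_r\hbar^{1/2})q_{x_j}(f_j)-\Lambda\|f_j\|^2$.
\end{proof}

\section{Effective Hamiltonians and dimensional reduction}\label{sec:red}

\subsection{Formal diagonalization and parity}
By Assumption \ref{as:field}(ii), $a=t^{m+1}\alpha(x,t)$ with $\alpha$ smooth, so $a_\hbar=\tau^{m+1}\alpha(x,\hbar\tau)$. Taylor's formula turns \eqref{eq:symbol} into a formal series $\sum_j\hbar^jn_j$, still denoted by $n_\hbar$. For $j\geq1$, $n_j$ is a real polynomial in $(\xi,\tau)$ with coefficients smooth in $x$.

Let $u_k\in C^\infty(\R^2,\cS(\R))$ be a real normalized eigenfunction of $n_0$ for the eigenvalue $\mu_k$. We view a vector $u\in\cS(\R)$ as a map $\C\to L^2(\R)$, with adjoint $u^*$. The formal Moyal product $\circledast$ is recalled in \eqref{eq:moyal}.

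\begin{proposition}\label{prop:formal}
There are formal series $u_{\hbar,k}=u_k+\cO(\hbar)$ with coefficients in $C^\infty(\R^2,\cS(\R))$, and $\mu_{\hbar,k}=\mu_k+\cO(\hbar)$ with coefficients in $C^\infty(\R^2,\R)$, such that
\begin{equation}\label{eq:formal}
n_\hbar\circledast u_{\hbar,k}=u_{\hbar,k}\circledast\mu_{\hbar,k},\qquad
u_{\hbar,l}^*\circledast u_{\hbar,k}=\begin{cases}1&\text{if }l=k,\\0&\text{if }l\neq k,\end{cases}
\end{equation}
and such that \eqref{eq:parity} holds.
\end{proposition}

\begin{proof}
\textit{Construction.} We first solve $n_\hbar\circledast v=v\circledast\lambda$ with $v_0=u_k$, $\lambda_0=\mu_k$, and $u_k^*v_j=0$ for $j\geq1$. At order $\hbar^j$ the equation reads
\[
(n_0-\mu_k)v_j=\lambda_ju_k+r_j,
\]
where $r_j\in C^\infty(\R^2,\cS(\R))$ depends only on the previous terms. It has exactly one solution: $\lambda_j=-u_k^*r_j$, and $v_j$ is the reduced resolvent applied to $r_j$. By Section \ref{sec:standard}, $v_j\in C^\infty(\R^2,\cS(\R))$.

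The scalar series $s=v^*\circledast v=1+\cO(\hbar)$ is real. Define $s^{\pm1/2}$ by the binomial series for $\circledast$, and set
\[
u_{\hbar,k}=v\circledast s^{-1/2},\qquad\mu_{\hbar,k}=s^{1/2}\circledast\lambda\circledast s^{-1/2}.
\]
This gives the first relation in \eqref{eq:formal}, and the second one for $l=k$. It follows that $\mu_{\hbar,k}=u_{\hbar,k}^*\circledast n_\hbar\circledast u_{\hbar,k}$, which is real.

For $l\neq k$, the series $c=u_{\hbar,l}^*\circledast u_{\hbar,k}$ satisfies $\mu_{\hbar,l}\circledast c=c\circledast\mu_{\hbar,k}$. A first nonzero coefficient $c_j$ would satisfy $(\mu_l-\mu_k)c_j=0$. Since $\mu_l-\mu_k$ never vanishes, $c=0$.

\smallskip
\textit{Parity.} The substitution $(\hbar,\tau)\mapsto(-\hbar,-\tau)$ preserves $g$ and multiplies $a_\hbar$ by $\varsigma$. Let $\Theta$ be this substitution, followed by complex conjugation if $m$ is odd, and by $\xi\mapsto-\xi$ if $m$ is even. It acts on scalar, vector and operator-valued series.

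By \eqref{eq:symbol}, $\Theta n_\hbar=n_\hbar$. In both cases $\Theta$ preserves the operator $\frac\hbar{2i}(\partial_\xi\partial_y-\partial_x\partial_\eta)$ in \eqref{eq:moyal}. Hence it respects $\circledast$, and it also commutes with taking adjoints.

The eigenvalues of $n_0$ are simple, so $\Theta\mu_k=\mu_k$ and $\Theta u_k=\pm u_k$. The sign is constant by continuity. Uniqueness of $(v,\lambda)$ gives $\Theta v=\pm v$ and $\Theta\lambda=\lambda$. Thus $\Theta s=s$ and $\Theta\mu_{\hbar,k}=\mu_{\hbar,k}$. As $\mu_{\hbar,k}$ is real, this is \eqref{eq:parity}.
\end{proof}

\subsection{An intertwiner of finite rank}
We take $E$, $E'$ and $M$ as in Theorem \ref{thm:reduction}(ii), and write $M_k=\mathring\mu_{\hbar,k}^w$. In the rest of this section $k$ ranges over $\{1,\dots,k_{E'}\}$. By G\aa rding's inequality, $M\geq-1$ for small $\hbar$. We fix
\[
E<E_1<E_2<E_3<E'
\]
and three cutoff functions with values in $[0,1]$:
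\begin{itemize}
\item $\chi\in C_c^\infty((-\infty,E'))$, equal to $1$ on $[-1,E_3]$;
\item $\zeta\in C_c^\infty(\R^2)$, equal to $1$ near $\{\mu_1\leq E'\}$;
\item $\theta\in C_c^\infty(\R\times(-d,d))$, equal to $1$ near $X\times\{0\}$, where $X$ is the projection of $\supp\zeta$ on the $x$-axis.
\end{itemize}
Let $\theta_\hbar(x,\tau)=\theta(x,\hbar\tau)$, and let $\mathring u_k$ be a Borel sum of $\zeta u_{\hbar,k}$ supported in $\supp\zeta$. We define $U:L^2(\R,\C^{k_{E'}})\to L^2(\R^2)$ by
\[
U(f_k)_k=\sum_kU_kf_k,\qquad U_k=T^*\theta_\hbar\,\mathring u_k^w\,\chi(M_k).
\]
The range of $U$ consists of compactly supported $H^2$ functions, so it lies in the domain of $L$.

\begin{lemma}\label{lem:U}
The rank of $U$ is $\cO(\hbar^{-1})$. In operator norm,
\begin{equation}\label{eq:inter}
LU=UM+\cO(\hbar^\infty),\qquad U^*U=\chi(M)^2+\cO(\hbar^\infty),
\end{equation}
and $U_k=T^*b_k^w+\cO(\hbar)$ with $b_k=\chi(\mu_k)u_k$.
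\end{lemma}

\begin{proof}
By (A2), $\chi(M_k)$ has rank $\cO(\hbar^{-1})$. Its symbol $c_k$ is admissible, with principal part $\chi(\mu_k)$ and with all coefficients supported in $\{\mu_k<E'\}$.

The operators $\theta_\hbar$ and $\check L\theta_\hbar$ are finite sums of terms of the form \eqref{eq:terms}. By (A1), $\theta_\hbar\mathring u_k^w$ and $\check L\theta_\hbar\mathring u_k^w$ have admissible $\cS(\R)$-valued symbols. Since $\theta=1$ near $X\times\{0\}$, their expansions are $\zeta u_{\hbar,k}$ and $n_\hbar\circledast(\zeta u_{\hbar,k})$. The first of these gives the last assertion.

As $M_k$ commutes with $\chi(M_k)$, we have
\[
LU_k-U_kM_k=T^*\big(\check L\theta_\hbar\mathring u_k^w-\theta_\hbar\mathring u_k^wM_k\big)\chi(M_k).
\]
By \eqref{eq:formal}, the expansion of the symbol of the bracket vanishes on $\{\mu_k<E'\}$. Its Moyal product with the expansion of $c_k$ is therefore zero, which gives the first relation in \eqref{eq:inter}. In the same way, the symbol of $U_l^*U_k$ has the expansion $c_l\circledast u_{\hbar,l}^*\circledast u_{\hbar,k}\circledast c_k$, and \eqref{eq:formal} gives the second relation.
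\end{proof}

The next inequality says that $U$ misses no state of low energy.

\begin{proposition}\label{prop:coercive}
For small $\hbar$, we have $L+E_2\,UU^*\geq E_1$.
\end{proposition}

\begin{proof}
Consider the operators from $L^2(\R^2)$ to $L^2(\R,\C^{k_{E'}})$ given by
\[
R=\big((b_k^w)^*\big)_k,\qquad R_j=\big(b_k(x_j,\hbar D_x)^*\big)_k .
\]
The $R_j$ are Fourier multipliers of norm at most $1$. They vanish unless $x_j\in X$, which leaves $\cO(\hbar^{-1/2})$ indices.

In the eigenbasis of $n_0$ one sees that $n_0\geq E_3(1-\sum_kb_kb_k^*)$ at every point $(x,\xi)$. Hence
\[
q_{x_j}(f)\geq E_3\big(\|f\|^2-\|R_jf\|^2\big).
\]
Let $\psi\in C_c^\infty(\R^2)$. Proposition \ref{prop:loc}, with $\Lambda=E_2$ and $1-\eps=E_2/E_3$, gives
\begin{equation}\label{eq:co1}
\cQ(\psi)\geq E_2\|\psi\|^2-E_2\sum_j\|R_jf_j\|^2 .
\end{equation}

It remains to compare the last sum with $\|U^*\psi\|^2$. We have $|1-\vartheta_0(\sigma_j\tau/r)|\leq\sigma_j|\tau|/r$. Moreover $\sigma$ is bounded on $X$, and $\tau b_k$ is bounded in $L^2(\R_\tau)$. Together with $|g-1|\leq C_r\hbar$ on $\supp f_j$, this yields
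\begin{equation}\label{eq:co2}
\|R_jf_j-R_j\rho_jT\psi\|\leq(Cr^{-1}+C_r\hbar)\|\rho_jT\psi\| .
\end{equation}

The operator-valued kernel of $R$ has the form $\hbar^{-1}K(\frac{x+y}2,s)$ with $s=\frac{x-y}\hbar$. The functions $K$ and $\partial_xK$ decay rapidly in $s$, uniformly in the first variable. The kernel of $\rho_jR-R_j\rho_j$ is
\[
\hbar^{-1}\Big[\rho_j(x)\Big(K\big(\tfrac{x+y}2,s\big)-K(x_j,s)\Big)+\big(\rho_j(x)-\rho_j(y)\big)K(x_j,s)\Big],
\]
and its norm is at most $C\hbar^{-1/2}\langle s\rangle^{-2}$. By Schur's test,
\begin{equation}\label{eq:co3}
\|\rho_jR-R_j\rho_j\|\leq C\hbar^{1/2}.
\end{equation}

We now take the $\ell^2$ norm over the $\cO(\hbar^{-1/2})$ relevant indices. Using \eqref{eq:co2}, \eqref{eq:co3}, $\sum_j\rho_j^2=1$ and $U^*=RT+\cO(\hbar)$, we find
\[
\Big(\sum_j\|R_jf_j\|^2\Big)^{1/2}\leq\|U^*\psi\|+\big(Cr^{-1}+C_r\hbar^{1/4}\big)\|\psi\| .
\]
Insert this in \eqref{eq:co1} and recall that $\|U\|=\cO(1)$. Choosing $r$ large and then $\hbar$ small proves the inequality on $C_c^\infty(\R^2)$, which is a form core.
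\end{proof}

\subsection{Comparison of the spectra}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Part (i) is contained in Proposition \ref{prop:formal}.

\smallskip
\textit{Discreteness.} By Proposition \ref{prop:coercive}, $\cQ\geq E_1$ on $\ker U^*$, a space of codimension $\cO(\hbar^{-1})$. The spectrum of $L$ below $E_1$ thus consists of $\cO(\hbar^{-1})$ eigenvalues, counted with multiplicity. The same holds for $M$ by (A2).

\smallskip
\textit{From $M$ to $L$.} Suppose $\lambda_l(M)\leq E$, and let $f$ be a unit vector in the span of the first $l$ eigenvectors of $M$. Then $\chi(M)f=f$, so \eqref{eq:inter} gives
\[
\|Uf\|^2=1+\cO(\hbar^\infty),\qquad\langle LUf,Uf\rangle=\langle Mf,f\rangle+\cO(\hbar^\infty).
\]
By the min-max principle, $\lambda_l(L)\leq\lambda_l(M)+\cO(\hbar^\infty)$.

\smallskip
\textit{From $L$ to $M$.} Let $L\psi=\lambda\psi$ with $\|\psi\|=1$ and $\lambda\leq E$. Taking adjoints in \eqref{eq:inter} gives $(M-\lambda)U^*\psi=\cO(\hbar^\infty)$. The function $s\mapsto(1-\chi(s)^2)/(s-\lambda)$ is bounded on $[-1,\infty)$, uniformly in $\lambda$. Therefore $(1-\chi(M)^2)U^*\psi=\cO(\hbar^\infty)$.

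Set $w=\psi-UU^*\psi$. These two estimates and \eqref{eq:inter} show that $(L-\lambda)w$ and $U^*w$ are $\cO(\hbar^\infty)$. By Proposition \ref{prop:coercive},
\[
(E_1-E)\|w\|^2\leq\langle(L-\lambda)w,w\rangle+E_2\|U^*w\|^2=\cO(\hbar^\infty).
\]
This is uniform in the eigenpair, and there are $\cO(\hbar^{-1})$ eigenvalues. Hence
\[
(1-UU^*)\mathbf 1_{(-\infty,E]}(L)=\cO(\hbar^\infty).
\]
Now suppose $\lambda_l(L)\leq E$, and let $\psi$ be a unit vector in the span of the first $l$ eigenfunctions of $L$. Then $\|U^*\psi\|^2=1+\cO(\hbar^\infty)$ and
\[
\langle MU^*\psi,U^*\psi\rangle=\langle L\psi,UU^*\psi\rangle+\cO(\hbar^\infty)=\langle L\psi,\psi\rangle+\cO(\hbar^\infty).
\]
So $\lambda_l(M)\leq\lambda_l(L)+\cO(\hbar^\infty)$. Applying the relevant one of the two bounds to the smaller of $\lambda_l(L)$ and $\lambda_l(M)$ proves (ii).

\smallskip
\textit{The essential spectrum.} Since $E<E_0$ is arbitrary, the lower limit of $\inf\operatorname{sp}_{\rm ess}(L)$ is at least $E_0$. Suppose $E_0<\infty$ and let $\eps>0$. Choose $w\in C_c^\infty(\R)$ whose Rayleigh quotient for $\fM(\nu_{1,c})$ is at most $\tmu_{1,c}+\eps$. The functions
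\[
f_y(x,\tau)=\rho\big(\hbar^{-1/2}(x-y)\big)\,e^{i\sigma(y)\nu_{1,c}x/\hbar}\,w(\sigma(y)\tau)
\]
satisfy $q_y(f_y)\leq\big(\sigma(y)^2(\tmu_{1,c}+\eps)+C\hbar\big)\|f_y\|^2$. Let $y$ run through a sequence going to infinity along which $\delta(y)\to\delta_\infty$ and the supports are disjoint. By Lemma \ref{lem:freeze}, $\cQ\leq E_0+C\eps+C_\eps\hbar^{1/2}$ on the unit sphere of an infinite-dimensional space. This proves (iii).
\end{proof}

\section{Study of the effective Hamiltonians}\label{sec:eff}

\subsection{A uniform Bohr--Sommerfeld rule}
Quantization rules to all orders in a well go back to Helffer and Robert \cite{HR}. Their coefficients can be read off from traces, as in \cite{CdV}. We need a version that is uniform down to the bottom of the well and takes \eqref{eq:parity} into account, so we include a proof along these classical lines.

\begin{proposition}\label{prop:BS}
Let $p\sim\sum_j\hbar^jp_j$ be a real admissible symbol, and let
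\[
e=\min p_0\leq E_*<E_1<E'.
\]
Assume that $\{p_0\leq E'\}$ is compact and contains exactly one critical point of $p_0$, a nondegenerate minimum. Assume also that $p_j(x,\varsigma\xi)=(-1)^jp_j(x,\xi)$ on $\{p_0<E'\}$ for all $j$.

Then $J(s)=\frac1{2\pi}\operatorname{Area}\{p_0\leq s\}$ is a smooth diffeomorphism from $[e,E_1]$ onto $[0,J(E_1)]$. The derivative of $J^{-1}$ at $0$ is the square root of the Hessian determinant of $p_0$ at the minimum. There is a real function $F(\cdot;\hbar)\sim J^{-1}+\sum_{j\geq1}\hbar^{2j}F_{2j}$ in $C^\infty([0,J(E_1)])$, extended by $+\infty$ beyond $J(E_1)$, such that, uniformly in $n\geq0$,
\[
\min\big(\lambda_{n+1}(p^w),E_*\big)=\min\big(F(\hbar(n+\tfrac12);\hbar),E_*\big)+\cO(\hbar^\infty).
\]
\end{proposition}

\begin{proof}
Fix $E_2\in(E_1,E')$. Let $I=\frac12(x^2+\xi^2)$ and $D=\{I\leq J(E_2)\}$. The eigenvalues of $I^w$ are the numbers $\hbar(n+\frac12)$.

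\smallskip
\textit{Step 1: classical normal form.} By the isochore Morse lemma \cite{CV}, there are symplectic coordinates near the minimum in which $p_0=F_0(I)$, with $F_0$ smooth and $F_0'(0)>0$. The Hessian determinant is then $F_0'(0)^2$, and $J=F_0^{-1}$ near $e$.

As there is no other critical point, the sets $\{p_0\leq s\}$ with $e<s<E'$ are discs. The number $2\pi J'(s)>0$ is the period of the flow of $p_0$ on their boundary. Action-angle coordinates thus extend the local chart to a symplectic diffeomorphism $\Psi$ from $\{I<J(E')\}$ onto $\{p_0<E'\}$, with $p_0\circ\Psi=F_0(I)$ and $F_0=J^{-1}$.

The embeddings $z\mapsto s\Psi(0)+s^{-1}(\Psi(sz)-\Psi(0))$, $0<s\leq1$, connect $\Psi$ to $d\Psi(0)$, which is connected to the identity in $SL_2(\R)$. This isotopy is Hamiltonian because its images are simply connected. Cutting off its generator, we extend $\Psi|_D$ to a compactly supported Hamiltonian diffeomorphism of $\R^2$, still denoted by $\Psi$.

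The function $q_0=p_0\circ\Psi$ equals $F_0(I)$ on $D$ and exceeds $E_2$ elsewhere. We extend $F_0$ from $[0,J(E_2)]$ to a smooth nondecreasing function on $\R$ that is constant near $\pm\infty$.

\smallskip
\textit{Step 2: quantum normal form.} We construct unitary operators $V_N$ and real functions $F_1,F_2,\ldots\in C_c^\infty(\R)$ with the following property. The operator $V_N^*p^wV_N$ has an admissible symbol with principal part $q_0$, whose coefficients of order at most $N$ agree on $D$ with those of the symbol of
\[
P_N=\sum_{j=0}^N\hbar^jF_j(I^w).
\]
For $N=0$ this follows from (A2) and (A3).

Assume it for $N$, and let $r$ be the coefficient of order $N+1$ in the symbol of $V_N^*p^wV_N-P_N$. Let $\varphi_s$ be the flow of $I$. The average of $r$ along $\varphi_s$ is smooth and radial, so on $D$ it equals $F_{N+1}(I)$ for some real $F_{N+1}\in C_c^\infty(\R)$. Choose a real $b\in C_c^\infty(\R^2)$ such that, near $D$,
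\[
b=-\frac1{2\pi F_0'(I)}\int_0^{2\pi}s\;r\circ\varphi_s\,ds .
\]
An integration by parts gives $r+\{q_0,b\}=F_{N+1}(I)$ on $D$. Replacing $V_N$ by $V_{N+1}=V_Ne^{i\hbar^Nb^w}$ adds $\hbar^{N+1}\{q_0,b\}+\cO(\hbar^{N+2})$ to the symbol. This completes the induction.

\smallskip
\textit{Step 3: eigenvalues.} Let $\chi\in C_c^\infty((-\infty,E_2))$ equal $1$ on $[e-1,E_1]$, and let $P$ be either $V_N^*p^wV_N$ or $P_N$. By (A2), the coefficients of the symbol of $\chi(P)$ are supported in the interior of $D$. Hence
\[
(V_N^*p^wV_N-P_N)\chi(P)=\cO(\hbar^{N+1}).
\]
By the min-max principle, $\min(\lambda_l(p^w),E_1)$ and $\min(\lambda_l(P_N),E_1)$ differ by $\cO(\hbar^{N+1})$, uniformly in $l$.

For small $\hbar$, the function $\sum_{j\leq N}\hbar^jF_j$ is increasing on $[0,J(E_2)]$ and exceeds $E_1$ beyond this interval. Let $F$ be a Borel sum of $\sum_j\hbar^jF_j$ on $[0,J(E_2)]$, extended by $+\infty$. Since $N$ is arbitrary, we obtain
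\begin{equation}\label{eq:BS}
\min\big(\lambda_{n+1}(p^w),E_1\big)=\min\big(F(\hbar(n+\tfrac12);\hbar),E_1\big)+\cO(\hbar^\infty).
\end{equation}

\smallskip
\textit{Step 4: the odd terms vanish.} Let $f\in C_c^\infty((-\infty,E_1))$. On scalar series, the substitution $(\xi,\hbar)\mapsto(\varsigma\xi,-\hbar)$ preserves the Moyal product if $\varsigma=-1$ and reverses its order if $\varsigma=1$. It fixes the expansion of $p$ on $\{p_0<E'\}$, so it also fixes the formal inverse of $z-p$ there. By (A2), the coefficients $f_j$ of the symbol of $f(p^w)$ satisfy $f_j(x,\varsigma\xi)=(-1)^jf_j(x,\xi)$. Thus $\int f_j=0$ for odd $j$, and the expansion of $\hbar\tr f(p^w)$ contains only even powers of $\hbar$.

On the other hand, \eqref{eq:BS} gives
\[
\hbar\tr f(p^w)=\hbar\sum_{n\geq0}f\big(F(\hbar(n+\tfrac12);\hbar)\big)+\cO(\hbar^\infty).
\]
For $w\in C_c^\infty([0,\infty))$, the Euler--Maclaurin expansion of the midpoint sum $\hbar\sum_{n\geq0}w(\hbar(n+\frac12))$ starts with $\int_0^\infty w$ and contains only even powers of $\hbar$.

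Suppose that $j$ is the least odd index for which $F_j$ is not identically zero on $[0,J(E_1)]$. Comparing the coefficients of $\hbar^j$, we get
\[
\int_0^{J(E_1)}f'(F_0(I))\,F_j(I)\,dI=0 .
\]
Every element of $C_c^\infty((e,E_1))$ is the restriction to $[e,\infty)$ of such an $f'$. So $F_j=0$ on $[0,J(E_1)]$, which is a contradiction.

It remains to restrict $F$ to $[0,J(E_1)]$. This discards only values larger than $E_1-C\hbar>E_*$, so the conclusion follows from \eqref{eq:BS}.
\end{proof}

\subsection{Application to the magnetic Laplacian}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sets $\{\tmu_{1,c}\sigma^2\leq E'\}$ with $E'<E_0$ are compact, and $0$ is an isolated critical point of $\delta$. We can therefore choose $E'\in(E,E_0)$ such that $k_{E'}=k_E$ and $0$ is still the only critical point of $\delta$ in $\{\tmu_{1,c}\sigma^2\leq E'\}$. Note that $\delta(0)=\delta_c$. Fix $E<E_*<E_1<E'$.

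Let $k\leq k_E$, and let $(x,\xi)$ be a critical point of $\mu_k$ in $\{\mu_k\leq E'\}$. By \eqref{eq:muk},
\[
\partial_\xi\mu_k=\sigma\,\tmu_k'(\xi/\sigma),\qquad\partial_x\mu_k=\sigma'\big(2\sigma\tmu_k(\xi/\sigma)-\xi\,\tmu_k'(\xi/\sigma)\big).
\]
Theorem \ref{thm:bands} gives $\xi=\sigma(x)\nu_{k,c}$, and then $\sigma'(x)=0$. Since $\tmu_{1,c}\sigma(x)^2\leq\mu_k(x,\xi)\leq E'$, we get $x=0$. The Hessian at this point is
\begin{equation}\label{eq:hess}
\operatorname{diag}\big(2\sigma(0)\sigma''(0)\tmu_{k,c},\ \tmu_k''(\nu_{k,c})\big),\qquad\sigma''(0)=\frac{\sigma(0)\,\delta''(0)}{(m+2)\,\delta_c}.
\end{equation}
It is positive definite, again by Theorem \ref{thm:bands}.

In view of \eqref{eq:parity}, Proposition \ref{prop:BS} applies to each truncation $\mathring\mu_{\hbar,k}$ at level $E'$, and it provides the functions $F_k$. Sorting a list is $1$-Lipschitz for the supremum norm. Hence $\min(\lambda_l(M),E_*)=\min(\Lambda_l,E_*)+\cO(\hbar^\infty)$, uniformly in $l$. Theorem \ref{thm:reduction}(ii), applied with $E_*$ in place of $E$, allows us to replace $M$ by $\hbar^{-2m-2}\cL_h$. Since $E<E_*$, the theorem follows.
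\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $F_k=J_k^{-1}+\cO(\hbar^2)$, and $J_k$ is Lipschitz on $(-\infty,E_1]$. By Theorem \ref{thm:main}, $N_h(s)$ therefore lies between the two sums
\[
\sum_{k\leq k_E}\big\lfloor\hbar^{-1}J_k(s)+\tfrac12\pm C\hbar\big\rfloor .
\]
This gives the first assertion. The second one is Taylor's formula for $J_k^{-1}$ at $0$, since $\omega_k^2$ is the determinant of the matrix in \eqref{eq:hess}.
\end{proof}

\appendix
\section{Semiclassical pseudodifferential calculus}\label{app}

A symbol is a smooth function of $(x,\xi)\in\R^2$ whose derivatives of all orders, including order zero, are bounded uniformly in $\hbar$. Its values are scalars, bounded operators between Hilbert spaces, or elements of $\cS(\R_\tau)$. In the last case the bounds are required for every seminorm. A symbol is \emph{admissible} if it has an expansion $p\sim\sum_j\hbar^jp_j$ in its class, with $p_j$ independent of $\hbar$. By Borel's lemma, every such series is the expansion of a symbol. We set
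\[
p^wf(x)=\frac1{2\pi\hbar}\iint e^{i(x-y)\xi/\hbar}\,p\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\]
The formal Moyal product is
\begin{equation}\label{eq:moyal}
p\circledast q=\sum_{l\geq0}\frac1{l!}\Big(\frac\hbar{2i}(\partial_\xi\partial_y-\partial_x\partial_\eta)\Big)^lp(x,\xi)\,q(y,\eta)\Big|_{(y,\eta)=(x,\xi)} .
\end{equation}
It is local and associative, and $(p\circledast q)^*=q^*\circledast p^*$. Our Poisson bracket is $\{p,q\}=\partial_\xi p\,\partial_xq-\partial_xp\,\partial_\xi q$.

\medskip
\noindent\textbf{(A1) Boundedness and composition} (\cite[Chapter 7]{DS}; see \cite{Ker} for operator-valued symbols). The operator $p^w$ is bounded on $L^2$, uniformly in $\hbar$. If $p$ and $q$ are admissible, then $p^wq^w$ has an admissible symbol with expansion $p\circledast q$. If $p$ is scalar, real and admissible, then $p^w\geq\inf p_0-C\hbar$.

We use the following consequence. Let $b$ be admissible, $\cS(\R)$-valued and supported in a fixed compact set, and let
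\begin{equation}\label{eq:terms}
P=\hbar^{i_1}c(x,\hbar\tau)\,\tau^{i_2}D_\tau^{i_3}(\hbar D_x)^{i_4},\qquad c\in C_c^\infty(\R^2),
\end{equation}
with nonnegative integer exponents. Then $Pb^w$ has an admissible $\cS(\R)$-valued symbol, whose expansion is obtained by replacing $c(x,\hbar\tau)$ with its Taylor series in $\hbar$. Indeed, $\tau$, $D_\tau$ and $\hbar D_x$ act on $b$ as $\tau$, $D_\tau$ and $\xi+\frac\hbar{2i}\partial_x$. The Taylor remainder of order $N$ of $c(x,\hbar\tau)$ is $\cO(\hbar^N\langle\tau\rangle^N)$, together with all its derivatives. It then suffices to apply the composition theorem between weighted Sobolev spaces in $\tau$.

\medskip
\noindent\textbf{(A2) Functional calculus and traces} (\cite[Chapters 8 and 9]{DS}). Let $p$ be scalar, real and admissible, or let $p=\frac12(x^2+\xi^2)$. For $z\notin\R$, write the formal inverse of $z-p$ for $\circledast$ as $\sum_j\hbar^j\sum_ld_{j,l}\,(z-p_0)^{-l-1}$, where the inner sums are finite and the $d_{j,l}$ do not depend on $z$. For $f\in C_c^\infty(\R)$, the operator $f(p^w)$ has an admissible symbol with coefficients
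\[
f_j=\sum_l\frac{d_{j,l}}{l!}f^{(l)}(p_0),\qquad f_0=f(p_0).
\]
Suppose moreover that $p_0\geq E'$ outside a compact set and that $\supp f\subset(-\infty,E')$. Then $f(p^w)$ is of trace class for small $\hbar$, and
\[
\tr f(p^w)\sim\frac1{2\pi\hbar}\sum_j\hbar^j\int_{\R^2}f_j\,dx\,d\xi .
\]
In particular, below any fixed level smaller than $E'$, the spectrum of $p^w$ consists of $\cO(\hbar^{-1})$ eigenvalues, counted with multiplicity.

\medskip
\noindent\textbf{(A3) Egorov's theorem} (\cite[Chapter IV]{Rob}, \cite[Chapter 11]{Zw}). Let $(b_s)_{0\leq s\leq1}$ be a smooth family of real admissible symbols supported in a fixed compact set. Let $V(s)$ be the unitary solution of $\hbar D_sV+b_s^wV=0$ with $V(0)=1$. If $p$ is scalar and admissible, then $V(1)^*p^wV(1)$ has an admissible symbol. Its principal part is $p_0\circ\Psi$, where $\Psi$ is the time-one Hamiltonian flow of the principal part of $b_s$.

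\end{document}
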